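# Reentrant phase transitions in the fully quantum mixed spin-1/2 and spin-S Heisenberg model on diamond-like decorated lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact results on reentrance in diamond-like decorated lattices have so far required the nodal spins to be Ising variables. Here reentrance is proved for the fully quantum model, in which nodal and decorating spins interact through ferromagnetic XXZ or isotropic Heisenberg exchange. At low temperatures the nodal correlations are shown to lie between those of two Ising models whose couplings are exponentially close. The transverse exchange need not be small. With spin-1 dimers and isotropic node–dimer exchange, the square lattice has at least two or at least three consecutive transitions, depending on the dimer couplings. The low-temperature transitions are located with exponentially small error. On the triangular lattice an arbitrarily weak easy-axis anisotropy suffices, and on suitable planar lattices the number of transitions is arbitrarily large.

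## 1 Introduction

Competing interactions can make a magnet order on heating and disorder again at a still higher temperature. This reentrant behaviour rests on a fine balance between energy and entropy, so it is most reliably studied by rigorous methods. For frustrated quantum systems such methods are scarce.

Ising–Heisenberg models on diamond-like decorated lattices are an important exception. Their nodal spins are classical, so the decoration-iteration transformation [1] removes the quantum dimers exactly. In this way Čanová and Strečka [2] found two or three consecutive critical points for spin-1 dimers (see also [3]). Later work covered antiferromagnetic couplings [4], Bethe lattices [5] and a magnetic field [6]. Classical decorated models with several transitions have a long history [7], and five transitions were recently reported on a decorated square lattice [8]. All these solutions break down once the nodal spins can be flipped by transverse exchange.

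The fully quantum diamond-decorated lattices have been studied mainly numerically or at zero temperature. Caci et al. [9] found thermal transitions of the antiferromagnet in a field by quantum Monte Carlo simulation. The closest work to ours is that of Dmitriev, Krivnov and Vasilyev [10,11], who treated ferromagnetic node–dimer exchange. For spin-1/2 dimers they observed that the ground states on the boundary between the ferromagnetic and monomer-dimer phases are counted by a Fortuin–Kasteleyn sum. They also found numerically that these ground states are magnetised on the triangular and cubic lattices [10]. We know of no proof of reentrance in any of these fully quantum models.

The present work gives such a proof. Perturbation theory around the solvable model is not enough, because the transverse exchange is to be as strong as the longitudinal one. We use instead the fact that an excitation of an easy-axis ferromagnet cannot be created from the polarised state. This idea underlies Kennedy's proof of order in the XXZ ferromagnet at any easy-axis anisotropy [12]. We combine it with the random-cluster representation in order to control a macroscopically degenerate set of low-lying states, on both sides of a transition.

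The paper is organised as follows. Section 2 defines the model and proves a two-sided comparison with the Ising model. Section 3 derives the ground states and the reentrant transitions. Section 4 summarises the results and their limitations.

## 2 Model and its comparison with the Ising model

### 2.1 Hamiltonian

Let $G$ be a finite subgraph of a periodic lattice with coordination numbers at most $q$. Each node $i$ carries a quantum spin $\boldsymbol\sigma_i$ of size 1/2. Each bond $e=(i,j)$ carries a dimer of two spins $\mathbf S_{e1},\mathbf S_{e2}$ of size $S\ge1/2$. Put $\mathbf L_e=\mathbf S_{e1}+\mathbf S_{e2}$ and $\boldsymbol\Sigma_e=\boldsymbol\sigma_i+\boldsymbol\sigma_j$. The Hamiltonian is $\mathcal H=\sum_e\mathcal H_e$, where

$$
\mathcal H_e=A\left[(L_e^x)^2+(L_e^y)^2\right]+B(L_e^z)^2-L_e^z\Sigma_e^z-\kappa\left(L_e^x\Sigma_e^x+L_e^y\Sigma_e^y\right). \tag{1}
$$

The longitudinal node–dimer exchange is the unit of energy, and $\beta=1/T$. Up to a constant, the first two terms equal

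$$
2A\left(S_{e1}^xS_{e2}^x+S_{e1}^yS_{e2}^y\right)+2B\,S_{e1}^zS_{e2}^z-D\left[(S_{e1}^z)^2+(S_{e2}^z)^2\right],\qquad D=A-B .
$$

This is the dimer Hamiltonian of [2] with $J_{\rm H}=-2B$ and $J_{\rm H}\Delta=-2A$. The value $\kappa=0$ gives the Ising–Heisenberg model, and $\kappa=1$ gives isotropic node–dimer exchange. The relation $D=A-B$ is no restriction for $S=1/2$. For larger $S$ it is relaxed in Section 3.3.

The dimer spin $\ell\in\{0,\dots,2S\}$, defined by $\mathbf L_e^2=\ell(\ell+1)$, is conserved. In the multiplet $\ell$ we have $\mathcal H_e=\varepsilon_\ell+h_e$ with $h_e=u_e-w_e$ and

$$
\varepsilon_\ell=(A-1)\ell+B\ell^2,\qquad
u_e=\ell-L_e^z\Sigma_e^z+D\left[\ell^2-(L_e^z)^2\right],\qquad
w_e=\tfrac\kappa2\left(L_e^+\Sigma_e^-+L_e^-\Sigma_e^+\right). \tag{2}
$$

We use the basis labelled by $s_i=2\sigma_i^z=\pm1$ and $M_e=L_e^z$. In it $u_e$ is diagonal, and $w_e$ has non-negative entries when $\kappa\ge0$. Both matrices are invariant under the reversal $(s,M)\to(-s,-M)$.

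A bond with $\ell=0$ has $h_e=0$. A bond with $\ell\ge1$ is called *occupied*. It is *polarised* if $M_e=\ell s_i=\ell s_j$, and *excited* otherwise. Let $Q_e$ project onto the excited states, with $Q_e=0$ for $\ell=0$. Both $u_e$ and $w_e$ annihilate the polarised states, so $w_e=Q_ew_eQ_e$.

Our easy-axis assumption concerns a single diamond:

$$
0\le\kappa\le2,\qquad h_e\ge gQ_e\quad\text{for all }\ell\text{ and some }g>0. \tag{3}
$$

**Lemma 1.** *Condition (3) holds if $0\le\kappa\le1$, $D\ge0$ and $(\kappa,D)\neq(1,0)$. One value of $g$ serves for any compact set of such parameters.*

*Proof.* Write

$$
h_e=\kappa(\ell-\mathbf L_e\cdot\boldsymbol\Sigma_e)+(1-\kappa)(\ell-L_e^z\Sigma_e^z)+D\left[\ell^2-(L_e^z)^2\right].
$$

All three terms are non-negative. If $\kappa<1$, the second term vanishes only on the span of the polarised states.

Now let $\kappa=1$ and $D>0$. We may fix the conserved total projection $m$. A null vector must have total spin $\ell+1$, and it can only have components with $|M_e|=\ell$. The Clebsch–Gordan coefficients of this multiplet are positive, so for $|m|\le\ell$ there is a component with $|M_e|<\ell$. Hence $m=\pm(\ell+1)$, and the state is polarised.

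Uniformity of $g$ follows from continuity of the eigenvalues. ∎

### 2.2 Comparison theorem

Define

$$
a_\ell=e^{-\beta\varepsilon_\ell},\qquad v=\sum_{\ell=1}^{2S}a_\ell . \tag{4}
$$

Let $\chi_e=1$ if the end spins of $e$ agree, and $\chi_e=0$ otherwise. Denote by $\langle\cdot\rangle_v$ the Ising average on $G$ with weight $\prod_e(1+v\chi_e)$. Its reduced coupling $K$ satisfies $e^{2K}=1+v$.

The couplings in (1) may depend on the bond. In that case $a_\ell$ and $v$ do too, and we suppress this index.

**Theorem 1.** *Assume (3) and $\varepsilon_\ell\ge-g/8$ on every bond. There are constants $\beta_0$ and $C$, depending only on the lattice, $S$ and $g$, with the following property. For all $\beta\ge\beta_0$, all $G$ and all nodes $i,j$,*

$$
e^{-\eta}\,\langle s_is_j\rangle_{e^{-\eta}v}\;\le\;4\langle\sigma_i^z\sigma_j^z\rangle\;\le\;e^{\eta}\,\langle s_is_j\rangle_{e^{\eta}v},\qquad \eta=Ce^{-g\beta/8}. \tag{5}
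$$

*Proof.*

**Step 1: imaginary-time histories.** Let $t=(t_e)$ be the set of dimer spins, which we call labels. Then

$$
\mathcal Z=\sum_t\prod_e a_{t_e}\,\mathrm{Tr}_t\,e^{-\beta\sum_eh_e}.
$$

The Dyson expansion in the $w_e$ writes the trace as an integral over piecewise constant, $\beta$-periodic histories of basis states. A history has weight $\exp(-\int_0^\beta\sum_eu_e\,d\tau)$ times one matrix element of some $w_e$ for each jump. Each jump occurs on an excited bond and flips exactly one of its end nodes.

The bonds that are excited at some time form connected components $\Gamma$, whose node sets $V(\Gamma)$ are disjoint. Let $\theta$ be the history restricted to one component, and let $N(\tau)$ be its number of excited bonds. If $N(\tau)$ vanished at some time, no further jump could occur, and periodicity would give $N\equiv0$. Therefore

$$
N(\tau)\ge1\quad\text{for all }\tau. \tag{6}
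$$

The weight of the full history is the product of the weights of the $\theta$'s. Conversely, choose labels, node-disjoint components with their histories, and constant spins on the remaining nodes. These data form an admissible history precisely when every occupied bond outside the components has constant and equal end spins.

**Step 2: a random-cluster representation.** For each component let

$$
I(\theta)=\Big\{\tau:\ N(\tau)\le\frac2\beta\int_0^\beta N\Big\}.
$$

Markov's inequality gives $|I(\theta)|\ge\beta/2$. Choose a reference time $\tau_*$ uniformly in $I(\theta)$, independently for different components. This does not change the total weight.

Let $\bar s$ be the nodal configuration that equals $\theta(\tau_*)$ on each component and equals the constant spins elsewhere. Let $Y\subset\Gamma$ consist of the bonds whose end spins differ at time $\tau_*$. These bonds are excited at that time.

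Now fix $\bar s$, and group each $\theta$ with its reversal into a class $[\theta]$. Since $\Gamma$ is connected, the number of members of $[\theta]$ that match $\bar s$ at time $\tau_*$ is

$$
\prod_{e\in Y}(1-\chi_e)\prod_{e\in\Gamma\setminus Y}\chi_e=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}\prod_{e\in\Gamma\setminus Y'}\chi_e , \tag{7}
$$

where $\chi_e$ is evaluated on $\bar s$.

Define new labels $\omega$ by setting $\omega_e=0$ on every set $Y'$ and $\omega_e=t_e$ elsewhere. Call $e$ *open* if $\omega_e\ge1$. The dependence on $\bar s$ is now just the product of $\chi_e$ over the open bonds. Summing over $\bar s$ gives $2^{k(\omega)}$, where $k(\omega)$ counts the open clusters, including isolated nodes.

A *polymer* is a collection $\gamma=(\Gamma,t|_\Gamma,[\theta],\tau_*,Y')$. Its activity $\rho_\omega(\gamma)$ is the weight of $\theta$ multiplied by

$$
\frac{(-1)^{|Y\setminus Y'|}}{|I(\theta)|}\prod_{e\in Y'}a_{t_e},
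$$

provided the following conditions hold:

- $\omega=t$ on $\Gamma\setminus Y'$, and $\omega=0$ on $Y'$;
- $\omega_f=0$ for every bond $f\notin\Gamma$ incident to a node that flips in $\theta$.

Otherwise the activity is zero. A bond $f$ in the second condition belongs to no other component, so $\omega_f=t_f$. This condition is therefore the constancy requirement of Step 1.

Let $\Xi(\omega)$ be the partition function of node-disjoint polymers, where sums over polymers include the time integrals. We have shown that

$$
\mathcal Z=\sum_\omega 2^{k(\omega)}\prod_ea_{\omega_e}\;\Xi(\omega). \tag{8}
$$

The product $s_i(0)s_j(0)$ differs from $\bar s_i\bar s_j$ by signs determined by the polymers containing $i$ or $j$. Hence

$$
4\mathcal Z\langle\sigma_i^z\sigma_j^z\rangle=\sum_{\omega:\,i\leftrightarrow j}2^{k(\omega)}\prod_ea_{\omega_e}\;\Xi^{ij}(\omega). \tag{9}
$$

Here $i\leftrightarrow j$ means connection by open bonds. In $\Xi^{ij}$ only the signs of the activities of polymers containing $i$ or $j$ are changed.

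**Step 3: the activities are small.** Put $R=1+g/(16S)$ and $b=(\ln R)/q$. We claim that, for large $\beta$ and uniformly in $G$, $\omega$ and the node $x$,

$$
\sum_{\gamma:\,x\in V(\Gamma)}|\rho_\omega(\gamma)|\,e^{b|V(\Gamma)|/4}\le\zeta:=C'e^{-g\beta/8}. \tag{10}
$$

The weights are invariant under time translation, and $1/|I(\theta)|\le2/\beta$. At the cost of a factor 2 we may therefore take $\tau_*=0$ and retain the condition $0\in I(\theta)$.

Let $X$ be the set of bonds excited at time zero, let $n=|X|$, and let $F$ be the number of jumps. By (6), $n\ge1$. Each bond of $\Gamma\setminus X$ first becomes excited through the flip of one of its end nodes. Together with $0\in I(\theta)$, this gives

$$
|\Gamma|\le n+qF,\qquad \int_0^\beta N\,d\tau\ge\frac{\beta n}2 . \tag{11}
$$

Define the *tilted weight* of $\theta$ as its weight times $R^F\exp(\frac g2\int_0^\beta N\,d\tau)$. By (11) and $|V(\Gamma)|\le2|\Gamma|$,

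$$
\text{weight}\times e^{b|V(\Gamma)|/4}\le\text{tilted weight}\times e^{-b|\Gamma|/2}\left(e^{b-g\beta/4}\right)^n. \tag{12}
$$

Orient each bond as $e=(i,j)$ and introduce

$$
s_i'(\tau)=s_i(\tau)s_i(0),\qquad M_e'(\tau)=M_e(\tau)s_i(0).
$$

These variables depend only on $[\theta]$. The *seed* of a polymer consists of the sets $Y'\subset Y\subset X$ and the values $t_e$ and $M_e'(0)$ on $X$. We show next that the polymers with a given seed have total tilted weight at most one.

Give $G$ the labels of the seed on $X$, and the labels $\omega$ elsewhere. In the primed variables $\theta$ is a history for the same bond operators, except that on each bond $(i,j)\in Y$ they are conjugated by the flip of spin $j$. Mark the operators so obtained by a prime.

Extend the history to all of $G$ by the constant values $s'=1$ and $M_e'=\omega_e$. By the second condition in Step 2, no bond outside $\Gamma$ becomes excited, so the weight is unchanged. The extended history starts from a basis state $\xi$ fixed by the seed and $\omega$. It determines $\Gamma$ as the set of bonds that are ever excited, and then it determines $[\theta]$.

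All tilted weights are non-negative. Their sum for a given seed is thus at most the sum over *all* periodic histories starting from $\xi$. By the Dyson expansion, this sum is

$$
\langle\xi|e^{-\beta\mathcal K}|\xi\rangle,\qquad \mathcal K=\sum_e\left(u_e'-Rw_e'-\tfrac g2Q_e'\right). \tag{13}
$$

Since $w_e=Q_ew_eQ_e$ and $\|w_e\|\le8S$, condition (3) gives

$$
u_e-Rw_e=h_e-(R-1)w_e\ge\tfrac g2Q_e .
$$

Conjugation preserves this inequality. Hence $\mathcal K\ge0$, and (13) is at most one.

It remains to sum over seeds. A walk from $x$ around a spanning tree of $\Gamma$ visits all its nodes in at most $2|\Gamma|$ steps. We can therefore order the bonds of $X$ and choose end nodes $x_1,\dots,x_n$ of them such that

$$
\sum_{p=1}^n d(x_{p-1},x_p)\le2|\Gamma|,\qquad x_0=x,
$$

where $d$ is the graph distance in the infinite lattice. It follows that

$$
e^{-b|\Gamma|/2}\le\prod_{p=1}^n e^{-b\,d(x_{p-1},x_p)/4}.
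$$

A periodic lattice has polynomial volume growth, so $\Lambda=\sup_x\sum_ye^{-b\,d(x,y)/4}$ is finite.

Given $x_p$, there are at most $q$ choices of the bond, $2S$ of its label and $4S+1$ of $M_e'(0)$. There are three choices for its membership of $Y$ and $Y'$. Each bond of $Y'$ also contributes $a_{t_e}\le e^{g\beta/8}$. The left side of (10) is therefore at most $2\sum_{n\ge1}z^n$, where

$$
z=6S(4S+1)\,q\Lambda\,e^{b}\,e^{-g\beta/8}.
$$

For $z\le1/2$ this proves (10) with $\zeta=4z$.

**Step 4: ratios of partition functions.** Increase $\beta_0$ so that $\zeta\le\min(1/2,\,1-e^{-b/4})$. Let $\Xi_U$ contain only the polymers whose nodes lie in $U$. We use the classical induction for polymer gases [13], based on

$$
\Xi_U=\Xi_{U\setminus\{x\}}+\sum_{\gamma:\,x\in V(\Gamma)\subset U}\rho_\omega(\gamma)\,\Xi_{U\setminus V(\Gamma)} .
$$

The claim is that $\Xi_U>0$ and $|\Xi_U/\Xi_{U\setminus\{x\}}-1|\le\zeta$ for $x\in U$. If this holds for smaller sets, then

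$$
\frac{\Xi_{U\setminus V(\Gamma)}}{\Xi_{U\setminus\{x\}}}\le(1-\zeta)^{-|V(\Gamma)|}\le e^{b|V(\Gamma)|/4},
$$

and (10) gives the claim for $U$. The same argument applies to $\Xi^{ij}$.

Removing two nodes thus changes either partition function by a factor between $(1+\zeta)^{-2}$ and $(1-\zeta)^{-2}$. Once $i$ and $j$ are removed, $\Xi^{ij}$ coincides with $\Xi$. Once the end nodes of $e$ are removed, $\Xi$ no longer depends on $\omega_e$. Put $\eta=5\zeta$, which is at least $2\ln\frac{1+\zeta}{1-\zeta}$. Then

$$
e^{-\eta}\le\frac{\Xi^{ij}(\omega)}{\Xi(\omega)}\le e^{\eta},\qquad e^{-\eta}\le\frac{\Xi(\omega')}{\Xi(\omega)}\le e^{\eta}, \tag{14}
$$

whenever $\omega$ and $\omega'$ differ on one bond.

**Step 5: stochastic comparison.** Because $\Xi>0$, the terms of (8) define a probability measure $\phi$. By (9) and (14), $4\langle\sigma_i^z\sigma_j^z\rangle$ lies between $e^{-\eta}\phi(i\leftrightarrow j)$ and $e^{\eta}\phi(i\leftrightarrow j)$.

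Let $\phi_v$ be the random-cluster measure with weight $2^{k}\prod_{e\text{ open}}v$. It satisfies $\phi_v(i\leftrightarrow j)=\langle s_is_j\rangle_v$ [14]. Given all other bonds, the odds under $\phi_v$ that $e$ is open equal $v$ if its ends are already connected, and $v/2$ otherwise. These odds increase with the set of open bonds.

By (14), the odds under $\phi$, given the other labels, differ from these by a factor between $e^{-\eta}$ and $e^{\eta}$. Averaging over labels preserves these bounds when we condition only on which bonds are open.

Holley's theorem [15] concerns two strictly positive measures on bond configurations. Suppose that, for every $e$ and every pair of ordered configurations of the other bonds, the odds of the first measure given the smaller configuration never exceed those of the second given the larger. Then the second measure gives every increasing event at least as much probability. Applying this twice yields

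$$
\phi_{e^{-\eta}v}(i\leftrightarrow j)\le\phi(i\leftrightarrow j)\le\phi_{e^{\eta}v}(i\leftrightarrow j),
$$

which proves (5). ∎

## 3 Results and discussion

We call the system *ordered* at temperature $T$ if $\liminf_G\langle\sigma_i^z\sigma_j^z\rangle$, taken as $G$ exhausts the lattice, has a positive lower bound independent of $i$ and $j$. We call it *disordered* if these correlations decay exponentially, uniformly in $G$. A *transition* is a boundary point $T>0$ of the set of ordered temperatures.

Until Section 3.4 the couplings are uniform, and the lattice is vertex-transitive and at least two-dimensional. We use two known facts.

- The Ising model has a critical value $v_c\in(0,\infty)$. It is ordered for $v>v_c$ and disordered for $v<v_c$ [14,16]. The values are $1+\sqrt3$, $\sqrt2$ and $\sqrt3-1$ for the honeycomb, square and triangular lattices, respectively [1].
- Truncated correlations of a quantum spin system with bounded finite-range interactions decay exponentially at high temperature [17]. Since $\langle\sigma_i^z\rangle=0$ by symmetry, our model is disordered there.

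### 3.1 Ground-state properties

Under (3) all $h_e$ are non-negative, and they vanish simultaneously on polarised configurations. The ground states are therefore found by minimising $\varepsilon_\ell$.

If $\varepsilon_\ell>0$ for all $\ell\ge1$, every dimer is a singlet and the nodal spins are free. This is the monomer-dimer phase of [10,11]. If some $\varepsilon_\ell$ is negative, the ground state is ferromagnetic. For $S=1$, the singlet phase and the ferromagnets with $\ell=1$ and $\ell=2$ are the counterparts of the phases FRU, QFO and FRO of [2].

At $A=1$, $B=0$ *all* the levels $\varepsilon_\ell$ vanish, so $v=2S$ at every temperature. This degeneracy requires only bilinear exchange and single-ion anisotropy. Since $D=1$ there, Lemma 1 applies even for $\kappa=1$. The strongest reentrance comes from the neighbourhood of this point.

### 3.2 Finite-temperature behaviour

**Theorem 2.** *In each of the cases below there are $T_0,c>0$, independent of $\delta$, such that the statements hold for all sufficiently small $\delta>0$, with $r=e^{-c/\delta}$.*

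**(a)** *Let $v_c<2S$, $0\le\kappa\le1$, $A=1+\delta$ and $B=0$. Put $T_1=\delta/y_1$, where $y_1>0$ solves*

$$
\sum_{\ell=1}^{2S}e^{-\ell y}=v_c .
$$

*The system is disordered for $0<T<T_1-r$ and ordered for $T_1+r<T\le T_0$. It has at least two transitions.*

**(b)** *Let $1<v_c<2S$, $0\le\kappa\le1$, $A=1-(1+\lambda)\delta$ and $B=\delta$. Fix $\lambda\in(0,1/2)$ so small that*

$$
\sum_{\ell=1}^{2S}e^{-\ell(\ell-1-\lambda)y}=v_c
$$

*has two roots $y_1>y_2>0$, and put $T_p=\delta/y_p$. The system is ordered for $0<T<T_1-r$, disordered for $T_1+r<T<T_2-r$, and ordered for $T_2+r<T\le T_0$. It has at least three transitions.*

**(c)** *Let $v_c<1$. Fix any $(\kappa,D)$ satisfying (3) with $D<1$, and take $A-B=D$ and $A+B=1+\delta$. Then the conclusion of (a) holds with $y_1=\ln(1/v_c)$.*

*Proof.* The gap $g$ can be chosen independently of $\delta$. In (a) and (b) this follows from Lemma 1, and in (c) $h_e$ does not depend on $\delta$. Also $\varepsilon_\ell\ge-g/8$ for small $\delta$. By Theorem 1, for $\beta\ge\beta_0$ the system is ordered if $\ln(v/v_c)>\eta$ and disordered if $\ln(v/v_c)<-\eta$.

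In (a) and (b) we have $v=f(\beta\delta)$, where $f(y)$ is the displayed sum and $f(0)=2S>v_c$. In (a), $f$ decreases strictly to zero and crosses $v_c$ once. In (b), $f$ is strictly convex and tends to infinity, and its minimum tends to 1 as $\lambda\to0$. For small $\lambda$ it therefore crosses $v_c$ exactly twice.

All these roots are simple, and $|\ln f(y)|\to\infty$ as $y\to\infty$. Hence there is $c_1>0$ such that

$$
\left|\ln\frac{f(y)}{v_c}\right|\ge c_1\min\Big(1,\ \min_p|y-y_p|\Big)\qquad(y\ge0). \tag{15}
$$

Let $y_0$ be half the smallest root. For $y=\beta\delta\le y_0$, the right side of (15) is bounded away from zero. It exceeds $\eta$ for all $T\le T_0$, with $T_0$ independent of $\delta$. For $y>y_0$ we have $\eta\le Ce^{-gy_0/(8\delta)}$. The sign of $f-v_c$ thus decides the phase, except within an exponentially small distance of a root. This gives the stated intervals. One more transition lies at or above $T_0$, because the system is disordered at high temperature.

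In (c), $\varepsilon_\ell=\ell\delta+B\ell(\ell-1)$ with $2B\ge1-D$. Hence $v=e^{-\beta\delta}\left[1+O(e^{-(1-D)\beta})\right]$. Adding this exponentially small error to $\eta$, we repeat the argument with $f(y)=e^{-y}$. ∎

As an example, take $S=1$ and isotropic node–dimer exchange, $\kappa=1$. In case (a) the dimer has antiferromagnetic XY exchange $2(1+\delta)$ and single-ion anisotropy $D=1+\delta$. The ground state is paramagnetic, and order appears on heating at

$$
T_1=\frac{\delta}{\ln\left[2/(\sqrt{1+4v_c}-1)\right]} .
$$

This is approximately $4.24\,\delta$ on the square lattice and $1.41\,\delta$ on the triangular lattice. In case (b) one may take $\lambda=0.1$ on the square lattice, because $e^{0.1}+e^{-1.8}<\sqrt2$. Both reentrant sequences found in [2] therefore occur in the fully quantum model with the same spins. On the honeycomb lattice both occur for $S\ge3/2$.

The threshold $v_c<2S$ is optimal for low-temperature reentrance above a singlet ground state. Indeed, if all $\varepsilon_\ell\ge0$, then $v\le2S$. When $v_c>2S$, Theorem 1 gives disorder below a temperature that depends only on $g$, $S$ and the lattice.

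Case (c) shows that some easy-axis anisotropy is all that is needed on the triangular lattice, for every $S$. One may take isotropic dimers, $D=0$, with any $0\le\kappa<1$. One may also take $\kappa=1$ with arbitrarily small $D>0$. The anisotropy cannot be omitted: at $(\kappa,D)=(1,0)$ the model is SU(2)-invariant and has no order on planar lattices at $T>0$ [18].

### 3.3 Independent single-ion anisotropy

The transitions do not rely on exact conservation of the dimer spin. Add to (1) the term $\mu P_e$, where $P_e=(S_{e1}^z)^2+(S_{e2}^z)^2$.

**Proposition 1.** *Theorem 1 remains valid, with larger $\beta_0$ and $C$, when $|\mu|\le e^{-C_1\beta}$. Here $C_1$ depends only on $S$, $g$ and an upper bound for $|\varepsilon_1|$.*

*Proof.* The operator $P_e$ conserves $M_e$ and the parity of $\ell$, and it commutes with rotation by $\pi$ about the $x$ axis. Its matrix elements are therefore invariant under $M_e\to-M_e$.

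Include the operators $\mu P_e$ in the Dyson expansion. Call a bond *marked* if it has at least one such insertion, and count it as excited at all times. Its label now depends on time, and the factor $\exp(-\int\varepsilon_{\ell(\tau)}d\tau)$ is included in the weight of $\theta$ in place of $a_{t_e}$. In Step 2, give a marked bond outside $Y'$ the label $\omega_e=1$, and divide the activity by $a_1$. Equations (6)–(9) and (11) then hold as before, with $F$ counting only the jumps generated by the $w_e$.

In Step 3, let the seed also record the marked bonds and their initial dimer states. This multiplies the number of choices per bond by a constant. Replace the entries of $\mu P_e$ by the absolute values of those of $P_e$, extracting one factor $|\mu|\le1$ for each marked bond.

The term of $\mathcal K$ on a marked bond acts on the whole dimer space, and it is bounded below by a constant $-C_2$. With $m$ marked bonds, (13) is at most $e^{C_2\beta m}$. Each marked bond thus contributes an extra factor of at most $|\mu|e^{(C_2+|\varepsilon_1|)\beta}$. This is at most one if $C_1\ge C_2+|\varepsilon_1|$. The bound (10) follows, and Steps 4 and 5 are unchanged. ∎

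Now choose one temperature inside each ordered or disordered interval of Theorem 2. The strict inequalities that determine the phases there persist under small changes of $A$, $B$, $\kappa$ and $\mu$. So does (3), with a slightly smaller $g$, when $\kappa>0$. The sequences of at least two and at least three transitions therefore occur on *open* sets of the four independent couplings $J_{\rm H}$, $J_{\rm H}\Delta$, $D$ and $\kappa$. These sets contain points with $\kappa=1$.

### 3.4 Arbitrarily many transitions

Theorem 1 also allows us to use series and parallel arrangements of bonds, a familiar way of producing several transitions in classical models [7].

**Theorem 3.** *For every $n$ there is a periodic planar lattice on which the model (1) with $S=1$, $\kappa=1$, $B=0$ and periodic couplings $A_e$ has at least $2n$ transitions.*

*Proof.* Choose $m$ with $2^m\ge2n$. Replace each bond of the square lattice by $n$ parallel paths of $m+1$ bonds, and decorate every bond by a diamond. For large $\Omega$, put $\delta_j=\Omega^{-2j-1}$. On path $p$, give $m$ bonds the value $A=1-\delta_{2p-1}$ and the remaining bond the value $A=1+\delta_{2p}$.

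Consider the inverse temperatures $\beta_k=\Omega^{2k}$ for $k=1,\dots,2n+1$. As $\Omega\to\infty$, Theorem 1 applies at each of them, with $\eta\to0$. The product $\beta_k\delta_j$ tends to zero for $k\le j$ and to infinity for $k>j$.

In the Ising model, $\tanh K=v/(v+2)$ multiplies along a path, while the couplings $K$ of parallel paths add. In both comparison models of (5), the effective $\tanh K$ of path $p$ tends to

$$
2^{-m-1}\quad(k<2p),\qquad \tfrac12\quad(k=2p),\qquad 0\quad(k>2p).
$$

For even $k$, the effective square-lattice bond has $\tanh K\ge1/2-o(1)$. For odd $k$, it has

$$
K\le n\,\mathrm{artanh}\frac1{4n}+o(1)\le\mathrm{artanh}\frac14+o(1).
$$

The critical value $\tanh K_c=\sqrt2-1$ lies strictly between $1/4$ and $1/2$. Order or exponential decay passes from the square-lattice nodes to all nodes, by the positive association of the random-cluster measure and the fact that long connections must pass through square-lattice nodes. For large $\Omega$, the quantum model is thus alternately disordered and ordered at $\beta_1,\dots,\beta_{2n+1}$. ∎

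## 4 Concluding remarks

We have proved that reentrance on diamond-like decorated lattices does not require the nodal spins to be classical. The sequences of two and three transitions known from the Ising–Heisenberg model [2] occur with isotropic Heisenberg exchange between nodes and dimers. When the dimer spin is conserved, the proof determines the phase at every temperature in $(0,T_0]$ outside exponentially narrow windows. The effective Ising weight (4) does not depend on $\kappa$, so the transverse exchange moves the low-temperature transitions only by exponentially small amounts.

Several questions remain open. We have not shown that each window contains exactly one transition, or that the transitions belong to the Ising universality class. The highest transition is only bracketed. The constants are not optimised, so the theorems apply close to the ground-state phase boundaries and do not give the full width of the reentrant regions. Finally, easy-plane couplings that violate (3), and the SU(2)-invariant model in three dimensions, lie outside the present method.
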